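\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bd}{\mathrm{bd}}

\title{The Jordan Identity in Partially Ordered Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let a complete order unit space carry a biadditive multiplication whose unit is the order unit. No identities are
  imposed, and products of positive elements need not be positive. We prove that strong localizability, i.e.~the possibility
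  of cancelling factors $1+s$ with $s\ge 0$ from inequalities, holds if and only if the symmetrized product is that of a
  JB-algebra and commutators act as bounded derivations. The same method shows that the Jordan identity is redundant in the
  definition of a unital JB-algebra: it follows from the norm axioms, and also from the implication
  $-1\le a\le 1\Rightarrow 0\le a^2\le 1$. This removes the assumption of power-associativity from a theorem of Iochum and Loupias.
  We also derive the Jordan identity for ordered algebras with unbounded elements, including division algebras.
  These results are the counterparts, for non-commuting observables, of the theorems of Kadison and Sch\"otz on
  automatic associativity and commutativity.
\end{abstract}
{\small\noindent
\textbf{2020 Mathematics Subject Classification:} 06F25, 17C65, 46B40, 46L70\\
\textbf{Keywords:} partially ordered ring, localizability, Jordan identity, JB-algebra, order derivation}

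\section{Introduction}

An order can leave very little freedom to a multiplication, even if products of positive elements are not required to be
positive. For example, order $\RR\oplus\RR^n$ by the Lorentz cone $\{(t,v)\mid t\ge |v|\}$ and equip it with a commutative bilinear
multiplication with unit $1=(1,0)$. Then $(0,v)(0,w)=\bigl(g(v,w),D(v,w)\bigr)$ with symmetric bilinear maps $g$ and $D$.
Assume only that
\begin{equation}\label{eq:intro}
  s\ge 0\quad\text{and}\quad (1+s)a\ge 0\qquad\text{imply}\qquad a\ge 0 .
\end{equation}
This forces every multiplication operator, viewed as a vector field, to be tangent to the boundary of the cone
(see Section~\ref{sec:proof}). For multiplication by $(0,v)$ at a boundary point $(1,u)$, $|u|=1$, tangency reads
$g(v,u)=\langle u,v\rangle+\langle u,D(v,u)\rangle$. Comparing $u$ with $-u$ gives $g(v,u)=\langle u,v\rangle$ and
$\langle u,D(v,u)\rangle=0$. The trilinear form $\langle w,D(v,u)\rangle$ is therefore symmetric in $v,u$ and antisymmetric in $w,u$,
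so it vanishes. The multiplication is thus that of a spin factor. It is not associative for $n\ge2$, but it satisfies the
Jordan identity $(a^2b)a=a^2(ba)$.

We will show that the Jordan identity arises in this way on every complete order unit space. Condition \eqref{eq:intro} is the
\emph{strong localizability} of Sch\"otz \cite{schoetz}. Extending the classical results of Kadison \cite{kadison} and of
Birkhoff and Pierce \cite{birkhoff.pierce}, he proved that a weaker form of \eqref{eq:intro} makes a multiplication associative and
commutative up to infinitesimals, provided that products of positive elements are positive. This proviso excludes the
hermitian part of every non-commutative $C^*$-algebra with its product $\frac12(ab+ba)$. Condition \eqref{eq:intro}, on the other hand,
does hold there; for matrices it is Lyapunov's theorem. Our main Theorem~\ref{theorem:main} determines what \eqref{eq:intro}
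implies without the proviso.

This bears on an old question in the axiomatics of quantum mechanics: why should the product of observables satisfy the Jordan identity?
Jordan, von Neumann and Wigner \cite{jnw} deduced it, for finite-dimensional formally real algebras, from power-associativity.
Segal's postulates \cite{segal} include a polynomial calculus, and the definition of a JB-algebra by Alfsen, Shultz and
St{\o}rmer \cite{ass} includes the Jordan identity itself. Iochum and Loupias \cite{iochum.loupias} proved that
power-associativity can replace it in that definition, see also \cite[Ch.~2]{as:geometry}. We show that, in the presence of a unit,
nothing needs to replace it. The Jordan identity follows from the order axiom of JB-algebras (Theorem~\ref{theorem:squares}) and
also from their norm axioms (Theorem~\ref{theorem:norm}).

The closest earlier result without any assumed identity appears to be the non-associative Vidav--Palmer theorem of
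Rodr\'iguez Palacios \cite{rodriguez}. It concerns complex normed algebras that are spanned by their hermitian elements, whereas no
suitable norm on the complexification is given in our setting. In another direction, Braun, Kaup and Upmeier \cite{bku} and
Roelands and Tiersma \cite{roelands.tiersma} construct a Jordan product from a given symmetry, namely from a holomorphic symmetry of a
tube domain or from a gauge-reversing bijection of a cone. We use none of these results. Our tools are the order derivations
of Connes \cite{connes} and a rigidity statement, Proposition~\ref{proposition:rigid}, which replaces the last step of the above
example when there is no inner product.

Section~\ref{sec:prelim} contains the definitions and the statement of the main theorem, and Section~\ref{sec:proof} its proof.
Section~\ref{sec:applications} gives the characterizations of JB-algebras and extends the automatic Jordan identity to algebras
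without order unit, in particular to division algebras. The examples in Section~\ref{sec:sharp} show that the assumptions of
continuity, of a unit, and of inverses cannot be omitted from the respective theorems.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $\NN=\{1,2,\dots\}$. Adapting the terminology of \cite{schoetz}, an \emph{extended algebra} is a $\QQ$-vector space $A$ with a
biadditive (hence $\QQ$-bilinear) multiplication that has a two-sided unit $1\neq0$. Scalars are identified with multiples of $1$.
For $a,b\in A$ we set $a^2=aa$, $a\circ b=\frac12(ab+ba)$ and $[a,b]=ab-ba$, and we define operators on $A$ by
\[
  L_ab=ab,\qquad R_ab=ba,\qquad M_ab=a\circ b,\qquad U_a=2M_a^2-M_{a^2}.
\]
If $A$ is associative, then $U_ab=aba$. In every extended algebra,
\begin{equation}\label{eq:U}
  U_a1=a^2\qquad\text{and}\qquad U_{1\pm a}=1\pm2M_a+U_a .
\end{equation}
The commutative algebra $(A,\circ)$ is a \emph{Jordan algebra} if the \emph{Jordan identity} $[M_{a^2},M_a]=0$ holds for all $a\in A$.
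By polarization, this is equivalent to the vanishing of the multilinear map
\begin{equation}\label{eq:J}
  J(a,b,c,d)=\bigl([M_{a\circ b},M_c]+[M_{b\circ c},M_a]+[M_{c\circ a},M_b]\bigr)d .
\end{equation}
Jordan algebras are \emph{power-associative}: each element generates an associative subalgebra \cite[Ch.~I]{jacobson}.

An \emph{ordered extended algebra} is an extended algebra $A$ with a subset $A^+$ that contains $1$, is closed under addition and under
multiplication by non-negative rationals, and satisfies $A^+\cap(-A^+)=\{0\}$. We write $a\le b$ if $b-a\in A^+$.
We stress that no compatibility of $A^+$ with the multiplication is part of this definition.
The order is \emph{archimedean} if $\ell a+b\ge0$ for all $\ell\in\NN$ implies $a\ge 0$. It is \emph{weakly archimedean} if
$-b\le\ell a\le b$ for all $\ell\in\NN$ implies $a=0$. The \emph{bounded} elements of $A$ form the subspace
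\[
  A_\bd=\{a\in A\mid -k\le a\le k\text{ for some }k\in\NN\},
\]
and $1$ is an \emph{order unit} if $A_\bd=A$.

\begin{definition}[cf.~\cite{schoetz}]
  An ordered extended algebra $A$ is \emph{strongly localizable} if, for all $s\in A^+$ and $a\in A$, each of the
  inequalities $a+sa\ge0$ and $a+as\ge0$ implies $a\ge0$.
\end{definition}

\begin{example}
  Let $A$ be the hermitian part of a unital $C^*$-algebra and let $z$ be a complex number with real part $\frac12$.
  Then $a\star b=zab+\bar zba$ is a multiplication on $A$ with unit $1$. If $s\ge0$ and $b=(1+s)\star a$, then
  \[
    a=\int_0^\infty e^{-tz(1+s)}\,b\,e^{-t\bar z(1+s)}\,dt .
  \]
  So $b\ge0$ implies $a\ge0$. The same holds with $\bar z$ in place of $z$, and therefore $(A,\star)$ is strongly localizable.
  In general it is neither associative nor commutative.
\end{example}

A \emph{complete order unit space} is a real vector space $E$ with an archimedean order and an order unit $1\ne0$ that is complete in the norm
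$\norm{x}=\inf\{\lambda\mid-\lambda\le x\le\lambda\}$. A \emph{state} is a positive linear functional $\varphi$ with $\varphi(1)=1$.
The states form a weak-$*$ compact set, and
\[
  m(x):=\sup\{\lambda\mid\lambda\le x\}=\min_\varphi\varphi(x),\qquad \norm{x}=\max_\varphi|\varphi(x)| ,
\]
see \cite[Ch.~1]{as:state}. In particular, $x\ge0$ if and only if $m(x)\ge0$. We call a state $\varphi$ \emph{minimal at $x$} if $\varphi(x)=m(x)$.
Positive operators that fix $1$ are contractions.

Let $A$ be a weakly archimedean ordered extended algebra with order unit $1$. The order-theoretic formulas for $\norm{\cdot}$ and $m$,
with rational $\lambda$, define a norm and a $1$-Lipschitz function on $A$. The norm completion $E$ of $A$ is a real Banach space,
$m$ extends continuously to $E$, and the cone $E^+=\{x\mid m(x)\ge0\}$ turns $E$ into a complete order unit space with the same norm.
We call $E$ the \emph{completion} of $A$. For $a\in A$,
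\begin{equation}\label{eq:cones}
  m(a)>0\quad\Longrightarrow\quad a\in A^+\quad\Longrightarrow\quad a\in E^+ .
\end{equation}
A continuous $\QQ$-linear operator on $A$ extends uniquely to a bounded operator on $E$, which we denote by the same symbol.

A \emph{JB-algebra} is a real Jordan algebra with a complete norm such that
\begin{equation}\label{eq:JB}
  \norm{a\circ b}\le\norm a\,\norm b,\qquad\norm{a^2}=\norm a^2,\qquad\norm{a^2}\le\norm{a^2+b^2}
\end{equation}
for all $a,b$. We need the following description \cite[Thm.~1.11]{as:geometry}. A unital JB-algebra, ordered by its set of squares, is a
complete order unit space with the given norm, and it satisfies
\begin{equation}\label{eq:squares}
  -1\le a\le1\quad\Longrightarrow\quad0\le a^2\le1 .
\end{equation}
Conversely, a complete order unit space with a Jordan product that has unit $1$ and satisfies \eqref{eq:squares} is a JB-algebra.
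When we say that a complete order unit space is a JB-algebra, we mean that norms and orders agree.

\begin{theorem}\label{theorem:main}
  Let $A$ be a weakly archimedean ordered extended algebra with order unit $1$, and assume that $L_a$ and $R_a$ are continuous for
  every $a\in A$. If $A$ is strongly localizable, then $\circ$ satisfies the Jordan identity and extends to a product that turns
  the completion of $A$ into a JB-algebra. Moreover,
  \begin{equation}\label{eq:leibniz}
    [s,a\circ b]=[s,a]\circ b+a\circ[s,b]\qquad\text{for all }s,a,b\in A .
  \end{equation}
\end{theorem}

The continuity assumption is automatic if $A$ is complete, see Theorem~\ref{theorem:complete}.

\begin{corollary}
  Under the assumptions of Theorem~\ref{theorem:main}, $A$ is a non-commutative Jordan algebra, i.e.~$(ab)a=a(ba)$ and
  $(a^2b)a=a^2(ba)$ for all $a,b\in A$.
\end{corollary}
\begin{proof}
  Write $\delta_s=L_s-R_s$. By \eqref{eq:leibniz} we have $[\delta_s,M_b]=M_{[s,b]}$, $[a,a^2]=0$ and $\delta_{a^2}=2M_a\delta_a$.
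  Together with the Jordan identity, this shows that $M_a$, $M_{a^2}$, $\delta_a$, $\delta_{a^2}$ commute pairwise.
  Hence $R_a$ commutes with $L_a$ and $L_{a^2}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section, $E$ is a complete order unit space. A bounded operator $T$ on $E$ is an \emph{order derivation} if $e^{tT}$
is positive for all $t\in\RR$. It is called \emph{skew} if in addition $T1=0$; in this case all $e^{tT}$ are contractions.
The first two lemmas are known, see \cite{connes,evans.hancheolsen} and \cite[Ch.~1]{as:state}. We include their short proofs.

\begin{lemma}\label{lemma:criterion}
  For a bounded operator $T$ on $E$ the following are equivalent:
  \begin{enumerate}
    \item[(i)] $T$ is an order derivation.
    \item[(ii)] $\varphi(Tx)=0$ for all $x\in E^+$ and all states $\varphi$ with $\varphi(x)=0$.
    \item[(iii)] If $x\in E$, $t\in\RR$, $|t|\,\norm T<1$ and $x+tTx\ge0$, then $x\ge0$.
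  \end{enumerate}
  In this case,
  \begin{equation}\label{eq:minimal}
    \varphi(Tx)=m(x)\,\varphi(T1)\qquad\text{whenever the state $\varphi$ is minimal at $x\in E$.}
  \end{equation}
\end{lemma}
\begin{proof}
  Assume (i). For $x$ and $\varphi$ as in (ii), the function $t\mapsto\varphi(e^{tT}x)$ has a minimum at $0$, which gives (ii).
  Applying (ii) to $x-m(x)$ gives \eqref{eq:minimal}. So if $\varphi$ is minimal at $x$, then
  $\varphi(x+tTx)=m(x)\bigl(1+t\varphi(T1)\bigr)$, and (iii) follows.
  Finally, (iii) shows that $1-tT/n$ has a positive inverse for large $n$. Hence $e^{tT}=\lim_n(1-tT/n)^{-n}$ is positive.
\end{proof}

\begin{lemma}\label{lemma:lie}
  The order derivations of $E$ form a real Lie algebra. If $S,T$ are skew order derivations and the state $\varphi$ is minimal at $x\in E$, then
  \begin{equation}\label{eq:second}
    \varphi(STx)=\varphi(TSx)\qquad\text{and}\qquad\varphi(T^2x)\ge0 .
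  \end{equation}
\end{lemma}
\begin{proof}
  Condition (ii) of Lemma~\ref{lemma:criterion} is linear in $T$. If $S,T$ are order derivations, then the operator
  $e^{tS}e^{tT}e^{-tS}e^{-tT}=1+t^2[S,T]+O(t^3)$ is positive. So $\varphi([S,T]y)\ge0$ whenever $y\in E^+$ and $\varphi(y)=0$.
  Exchanging $S$ and $T$ gives equality, and therefore $[S,T]$ is an order derivation.
  The first part of \eqref{eq:second} is now \eqref{eq:minimal} for $[S,T]$. For the second part, note that
  $e^{tT}x\ge m(x)$ for all $t$, so that $t\mapsto\varphi(e^{tT}x)$ has a minimum at $0$.
\end{proof}

\begin{lemma}\label{lemma:square}
  If both $T$ and $T^2$ are skew order derivations, then $T=0$.
\end{lemma}
\begin{proof}
  For $t>0$ let $g_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}$. Termwise integration of the exponential series, followed by an integration by parts, gives
  \[
    e^{tT^2}=\int_\RR g_t(r)\,e^{rT}\,dr\qquad\text{and}\qquad Te^{tT^2}=-\int_\RR g_t'(r)\,e^{rT}\,dr .
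  \]
  As $e^{-tT^2}$ and all $e^{rT}$ are contractions, $\norm T\le\norm{Te^{tT^2}}\le\int_\RR|g_t'(r)|\,dr=(\pi t)^{-1/2}$. Let $t\to\infty$.
\end{proof}

The next proposition is the central step. It will be applied twice.

\begin{proposition}\label{proposition:rigid}
  Let $A$ be a dense $\QQ$-subspace of $E$ and let $D\colon A\times A\to A$ be symmetric and biadditive. Assume that for every $a\in A$
  the map $D(a,\cdot\,)$ is the restriction of a skew order derivation $D_a$ of $E$. Then $D=0$.
\end{proposition}
\begin{proof}
  Fix $b,x\in A$ and a state $\varphi$ that is minimal at $x$. We first show that $\varphi(D_b^2x)=0$.
  For $i,j\ge0$ define
  \[
    b_j=D_x^{\,j}b\in A\qquad\text{and}\qquad\gamma_{i,j}=\varphi\bigl(D(b_i,b_j)\bigr).
  \]
  Symmetry of $D$ gives $\gamma_{i,j}=\gamma_{j,i}$ and $D_{b_j}x=D_xb_j=b_{j+1}$. So by \eqref{eq:second},
  \[
    \gamma_{i,j+1}=\varphi(D_{b_i}D_{b_j}x)=\varphi(D_{b_j}D_{b_i}x)=\gamma_{i+1,j}.
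  \]
  Thus $\gamma_{i,j}$ depends only on $i+j$, and we denote it by $\gamma_{i+j}$. The inequality in \eqref{eq:second} shows that
  $\gamma_{2n+1}=\gamma_{n,n+1}=\varphi(D_{b_n}^2x)\ge0$ for all $n\ge0$. On the other hand, $\gamma_n=\gamma_{0,n}=\varphi(D_bD_x^nb)$, and
  $\sinh(tD_x)=\frac12(e^{tD_x}-e^{-tD_x})$ is a contraction. For all $t>0$ it follows that
  \[
    0\le t\gamma_1\le\sum_{n=0}^\infty\frac{t^{2n+1}}{(2n+1)!}\,\gamma_{2n+1}=\varphi\bigl(D_b\sinh(tD_x)\,b\bigr)\le\norm{D_b}\,\norm b .
  \]
  Therefore $\varphi(D_b^2x)=\gamma_1=0$.

  Consequently $m(x+tD_b^2x)\le\varphi(x+tD_b^2x)=m(x)$ for all $t\in\RR$. As $x\in A$ was arbitrary, the inequality
  $m(x+tD_b^2x)\le m(x)$ extends by continuity to all $x\in E$. So $D_b^2$ satisfies condition (iii) of Lemma~\ref{lemma:criterion},
  and it is a skew order derivation because $D_b^21=0$. Lemma~\ref{lemma:square} now shows that $D_b=0$.
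\end{proof}

\begin{remark}
  In finite dimensions there is an inner product for which all skew order derivations are antisymmetric, and the argument from the
  introduction applies. That argument is classical: it proves the uniqueness of the Levi-Civita connection, or the vanishing of the first
  prolongation of $\mathfrak{so}(n)$, see \cite[Ch.~I]{kobayashi}. In infinite dimensions the boundedness of the operators $D_a$ is essential,
  see Example~\ref{example:continuity}.
\end{remark}

\begin{proposition}\label{proposition:jordan}
  Let $A$ be a dense $\QQ$-subspace of $E$ with $1\in A$, and let $\circ$ be a commutative biadditive product on $A$ with unit $1$.
  Assume that every $M_a$, $a\in A$, is the restriction of an order derivation of $E$. Then:
  \begin{enumerate}
    \item[(i)] Every skew order derivation $\delta$ with $\delta(A)\subseteq A$ is a derivation of $(A,\circ)$.
    \item[(ii)] $(A,\circ)$ is a Jordan algebra.
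    \item[(iii)] The product $\circ$ extends continuously to $E$ and turns $E$ into a JB-algebra.
  \end{enumerate}
\end{proposition}
\begin{proof}
  In this proof we write $ab$ for $a\circ b$.

  (i) The map $D(a,b)=\delta(ab)-(\delta a)b-a(\delta b)$ is symmetric and biadditive. The operator $D(a,\cdot\,)=[\delta,M_a]-M_{\delta a}$
  is an order derivation by Lemma~\ref{lemma:lie}, and it annihilates $1$. So $D=0$ by Proposition~\ref{proposition:rigid}.

  (ii) For $c,d\in A$, the operator $\delta_{c,d}=[M_c,M_d]$ is an order derivation with $\delta_{c,d}1=cd-dc=0$. By (i) it is a derivation of $A$.
  Written out, \eqref{eq:J} reads
  \[
    J(a,b,c,d)=(ab)(cd)+(bc)(ad)+(ca)(bd)-c\bigl(d(ab)\bigr)-a\bigl(d(cb)\bigr)-b\bigl(d(ca)\bigr).
  \]
  The sum of the first three terms is symmetric in $c$ and $d$. Hence
  \[
    J(a,b,c,d)-J(a,b,d,c)=-\delta_{c,d}(ab)+a\,\delta_{c,d}(b)+b\,\delta_{c,d}(a)=0 .
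  \]
  For fixed $a$ and $b$, the biadditive map $D(c,d)=J(a,b,c,d)$ is therefore symmetric. By \eqref{eq:J},
  $D(c,\cdot\,)=\delta_{ab,c}+\delta_{bc,a}+\delta_{ca,b}$ is a skew order derivation. A second application of
  Proposition~\ref{proposition:rigid} gives $J=0$.

  (iii) Let $a\in A$ and $c\in\{a^2,-a^2\}$. The set $F$ of states that are minimal at $c$ is non-empty and weak-$*$ compact.
  Choose $\varphi\in F$ such that $\varphi(a)$ is as large as possible. By (ii), $A$ is power-associative, so $M_a^nc=M_{a^n}c$.
  Thus \eqref{eq:minimal} gives $\varphi(M_a^nc)=m(c)\,\varphi(M_a^n1)$ for all $n\ge0$, and therefore
  $\varphi(e^{tM_a}c)=m(c)\,\varphi(e^{tM_a}1)$. It follows that, for $t$ near $0$, the states
  \[
    \varphi_t(x)=\varphi(e^{tM_a}x)\big/\varphi(e^{tM_a}1)
  \]
  belong to $F$. By the choice of $\varphi$, the derivative of $\varphi_t(a)$ at $t=0$ vanishes. This means $\varphi(a^2)=\varphi(a)^2$.
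  For $c=a^2$ we obtain $m(a^2)\ge0$, and for $c=-a^2$ we obtain $m(-a^2)\ge-\norm a^2$. So $0\le a^2\le\norm a^2$ holds in $E$.

  The identity
  \begin{equation}\label{eq:polarization}
    a\circ b=\Bigl(\frac{a+b}2\Bigr)^2-\Bigl(\frac{a-b}2\Bigr)^2
  \end{equation}
  now shows that $\norm{a\circ b}\le1$ if $\norm a,\norm b\le1$. So $\circ$ extends to a bounded $\RR$-bilinear product on $E$.
  The Jordan identity and \eqref{eq:squares} hold on $E$ by continuity, and hence $E$ is a JB-algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  Let $E$ be the completion of $A$, let $s\in A^+$, and let $T$ be $L_s$ or $R_s$. We claim that $x\in E$ and $x+Tx\in E^+$ imply $x\in E^+$.
  Given a rational $\varepsilon>0$, choose $a\in A$ with $\norm{a-x}<\varepsilon$ and $\norm{(1+T)(a-x)}<\varepsilon$.
  Then $a+Ta+\varepsilon\in A^+$ by \eqref{eq:cones}, and so
  \[
    (1+T)(a+\varepsilon)=a+Ta+\varepsilon+\varepsilon s\in A^+ .
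  \]
  Strong localizability gives $a+\varepsilon\in A^+$, hence $m(x)\ge-2\varepsilon$. This proves the claim.

  Applying the claim to positive rational multiples of $s$ shows that $e^{-tT}=\lim_n(1+tT/n)^{-n}$ is positive for rational $t\ge0$.
  By continuity it is positive for all real $t\ge0$. Given $a\in A$, choose $k\in\NN$ with $k\pm a\in A^+$. Then
  $e^{\mp tL_a}=e^{tk}e^{-tL_{k\pm a}}$ is positive for all $t\ge0$. So $L_a$ is an order derivation, and so is $R_a$ by the same argument.

  By Lemma~\ref{lemma:lie}, $M_a=\frac12(L_a+R_a)$ is an order derivation and $L_a-R_a$ is a skew order derivation.
  All assertions now follow from Proposition~\ref{proposition:jordan}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Order units}

On complete spaces, Theorem~\ref{theorem:main} becomes an equivalence without any continuity assumption.

\begin{theorem}\label{theorem:complete}
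  Let $E$ be a complete order unit space with a biadditive multiplication whose unit is the order unit. Then $E$ is strongly localizable
  if and only if $(E,\circ)$ is a JB-algebra and $[s,\cdot\,]$ is a bounded derivation of $(E,\circ)$ for every $s\in E$.
  In particular, a commutative multiplication is strongly localizable if and only if it turns $E$ into a JB-algebra.
\end{theorem}
\begin{proof}
  Assume that $E$ is strongly localizable. By Theorem~\ref{theorem:main} it suffices to show that $T=L_s$ and $T=R_s$ are bounded for $s\ge0$.
  We use the usual argument for dissipative operators \cite{lumer.phillips}. Let $x\in E$, and let $t>0$ and $q>\norm{x+tTx}$ be rational. Then
  $(1+tT)(q\pm x)=q\pm(x+tTx)+tqs\ge0$, so $q\pm x\ge0$. This proves $\norm x\le\norm{x+tTx}$.
  Suppose that $x_n\to0$ and $Tx_n\to y$. Taking $x=x_n/t-y$ and letting $n\to\infty$ gives $\norm y\le t\norm{Ty}$ for all
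  rational $t>0$, so $y=0$. The graph of $T$ is thus a closed $\QQ$-subspace, hence a closed real subspace, and $T$ is bounded by the
  closed graph theorem.

  For the converse, let $x\in E$ and a state $\varphi$ satisfy $0\le x\le1$ and $\varphi(x)=0$. By \eqref{eq:squares}, squares are positive and
  $(1-x)^2\le1$. Hence $0\le x^2\le2x$ and $\varphi(x^2)=0$. The Cauchy--Schwarz inequality for the form $(a,b)\mapsto\varphi(a\circ b)$ gives
  $\varphi(s\circ x)=0$ for all $s$. So $M_s$ is an order derivation by Lemma~\ref{lemma:criterion}.
  The bounded derivation $\delta_s=[s,\cdot\,]$ is an order derivation as well, because the automorphisms $e^{t\delta_s}$ preserve the cone of squares.
  Therefore $L_s=M_s+\frac12\delta_s$ and $R_s=M_s-\frac12\delta_s$ are order derivations. If $s\ge0$ and $\varphi$ is minimal at $a$, then
  \eqref{eq:minimal} gives $\varphi(a+sa)=\varphi(a+as)=m(a)\bigl(1+\varphi(s)\bigr)$. This proves strong localizability.
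\end{proof}

Next we remove the Jordan identity from the order-theoretic description of JB-algebras. We also consider the condition
\begin{equation}\label{eq:module}
  U_a(A^+)\subseteq A^+\qquad\text{for all }a\in A,
\end{equation}
which expresses the rule ``$aba\ge0$ for $b\ge0$'' of ordered $*$-algebras. It holds in every JB-algebra \cite[Ch.~1]{as:geometry}.

\begin{lemma}\label{lemma:module}
  In every ordered extended algebra, \eqref{eq:module} implies \eqref{eq:squares}.
\end{lemma}
\begin{proof}
  By \eqref{eq:U}, $a^2=U_a1$ and $2(1-a^2)=U_{1+a}(1-a)+U_{1-a}(1+a)$.
\end{proof}

\begin{theorem}\label{theorem:squares}
  Let $A$ be a weakly archimedean ordered extended algebra with order unit $1$ that satisfies \eqref{eq:squares} or \eqref{eq:module}.
  Then $(A,\circ)$ is a Jordan algebra and its completion is a JB-algebra.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lemma:module} we may assume \eqref{eq:squares}. Then \eqref{eq:polarization} gives $\norm{a\circ b}\le1$ for $\norm a,\norm b<1$.
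  So $\circ$ extends to a bounded product on the completion $E$, and \eqref{eq:squares} holds on $E$ by continuity.
  The Cauchy--Schwarz argument in the previous proof used nothing but \eqref{eq:squares}. It shows that all $M_s$, $s\in E$,
  are order derivations, and Proposition~\ref{proposition:jordan} applies.
\end{proof}

For instance, let $P$ be a positive unital projection on a unital JB-algebra. The product $P(a\circ b)$ on its range visibly
satisfies \eqref{eq:squares}, so it is a Jordan product. For operator algebras this is a theorem of Effros and St{\o}rmer \cite{effros.stormer}.

\begin{remark}
  The theorem of Kadison, in the form of \cite[Sec.~4.1]{schoetz}, is the degenerate case of our argument.
  Let $A$ be weakly archimedean with order unit $1$ and assume $A^+A^+\subseteq A^+$. The operators $T$ on the completion for which
  $k\pm T$ are positive for some $k\in\NN$ form an associative algebra. This algebra contains all $L_a$ and $R_a$, and it consists of order
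  derivations by Lemma~\ref{lemma:criterion}. So $L_aL_b-L_{ab}$ and $L_a-R_a$ vanish by Lemma~\ref{lemma:square}.
\end{remark}

\subsection{Norm axioms}

In the following theorem no order is given. It has to be constructed from the norm.

\begin{theorem}\label{theorem:norm}
  Let $A$ be a real Banach space with a commutative bilinear product $\circ$ that has a unit and satisfies the norm axioms \eqref{eq:JB}.
  Then $\circ$ satisfies the Jordan identity, so $A$ is a JB-algebra.
\end{theorem}
\begin{proof}
  We may assume $1\ne0$, so that $\norm1=1$. Let $S$ be the set of bounded linear functionals $\varphi$ with $\norm\varphi=\varphi(1)=1$, and set
  \[
    \mu(y)=\max_{\varphi\in S}\varphi(y)=\lim_{t\downarrow0}\frac{\norm{1+ty}-1}t,\qquad v(y)=\max_{\varphi\in S}|\varphi(y)|\le\norm y .
  \]
  The two expressions for $\mu$ agree by the Hahn--Banach theorem. The derivative of $a\mapsto a^2$ at $1$ is twice the identity.
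  So by the inverse function theorem there is $\rho>0$ such that $1+y$ is a square whenever $\norm y\le\rho$.

  This has two consequences. First, for $b\in A$ and small $t\neq0$, the element $1-t^2b^2$ is a square, and the third axiom gives
  $\norm{1-t^2b^2}\le1$. Hence
  \begin{equation}\label{eq:positive}
    \varphi(b^2)\ge0\qquad\text{for all }\varphi\in S,\ b\in A .
  \end{equation}
  Second, if $\norm y\le\rho$, then $\norm{1+y}\le\norm{1+y+(y/2)^2}=\norm{1+y/2}^2$. Iteration gives
  $\norm{1+y}\le\norm{1+2^{-n}y}^{2^n}$ for all $n$, and in the limit
  \begin{equation}\label{eq:exp}
    \norm{1+y}\le e^{\mu(y)}\qquad\text{whenever }\norm y\le\rho .
  \end{equation}

  We now show that $v$ is equivalent to the given norm. Let $\norm y=\rho$ and $T=M_y$. The first axiom and \eqref{eq:exp} give
  $\norm{1\pm T}\le e^{v(y)}$. For $n\in\NN$, the binomial theorem and the Cauchy--Schwarz inequality give
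  \[
    nT=2^{-n}\sum_{k=0}^n\binom nk(n-2k)(1+T)^{n-k}(1-T)^k
    \quad\text{and}\quad
    2^{-n}\sum_{k=0}^n\binom nk|n-2k|\le\sqrt n .
  \]
  It follows that $\rho\sqrt n=\sqrt n\,\norm{T1}\le e^{nv(y)}$. Fix $n$ with $\rho\sqrt n\ge e$. Then $v(y)\ge1/n$ for all $y$ with
  $\norm y=\rho$, as required.

  Consequently, the cone $A^+=\{x\mid\varphi(x)\ge0\text{ for all }\varphi\in S\}$ turns $A$ into a complete order unit space with norm $v$,
  on which all $M_a$ are bounded. Every state of this space is bounded in absolute value by $v$, so it belongs to $S$.
  Let $x\in A^+$ and $\varphi\in S$ satisfy $\varphi(x)=0$. After scaling we may assume $\norm x\le\rho$. Then $\mu(-x)=0$, and \eqref{eq:exp} gives
  \[
    1+\varphi(x^2)=\varphi\bigl((1-x)^2\bigr)\le\norm{1-x}^2\le1 .
  \]
  By \eqref{eq:positive} and the Cauchy--Schwarz inequality, $\varphi(a\circ x)=0$ for all $a\in A$. So all $M_a$ are order derivations
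  by Lemma~\ref{lemma:criterion}, and the Jordan identity follows from Proposition~\ref{proposition:jordan}.
\end{proof}

\subsection{Unbounded elements and division algebras}

We now drop the order unit. Following the usual definition for Jordan algebras \cite[Ch.~I]{jacobson}, we call an element $t$ of an extended
algebra \emph{invertible} if there is an element $r$ with
\begin{equation}\label{eq:inverse}
  t\circ r=1\qquad\text{and}\qquad t\circ r^2=r .
\end{equation}
The assumptions of the next theorem hold for the self-adjoint operators affiliated with a finite von Neumann algebra.
They also hold for the field $\RR(x)$, ordered pointwise away from poles.

\begin{theorem}\label{theorem:unbounded}
  Let $A$ be a weakly archimedean ordered extended algebra that satisfies \eqref{eq:module}. If $1+a^2$ is invertible for every $a\in A$,
  then $(A,\circ)$ is a Jordan algebra.
\end{theorem}
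\begin{proof}
  By Lemma~\ref{lemma:module} and \eqref{eq:polarization}, $A_\bd$ is closed under $\circ$ and satisfies \eqref{eq:squares}.
  So by Theorem~\ref{theorem:squares}, $J$ vanishes whenever all four arguments are bounded.

  Call a subset of $A$ \emph{order bounded} if it is contained in $\{x\mid-y\le x\le y\}$ for some $y\in A^+$.
  By \eqref{eq:U}, each $M_c=\frac14(U_{1+c}-U_{1-c})$ is a difference of positive operators. Hence every operator $\Phi$ in the associative
  algebra generated by the $M_c$ maps order bounded sets to order bounded sets. We claim that such a $\Phi$ vanishes if it vanishes on $A_\bd$.

  Let $a\in A$ and $s=a^2$. For $n\in\NN$, let $r_n$ satisfy \eqref{eq:inverse} for $t_n=1+s/n^2$. Then $U_{r_n}t_n=r_n$.
  As $t_n\ge1$, this gives $r_n\ge r_n^2\ge0$, and so $1-r_n=(1-r_n)^2+(r_n-r_n^2)\ge0$. Thus $0\le r_n\le1$.
  The element $s_n=s\circ r_n=n^2(1-r_n)$ is therefore bounded, and
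  \[
    n^2(s-s_n)=s\circ\bigl(n^2(1-r_n)\bigr)=M_s^2r_n .
  \]
  It follows that the elements $n^2\Phi(s)=\Phi M_s^2r_n$, $n\in\NN$, form an order bounded set. Since $A$ is weakly archimedean, $\Phi(s)=0$.
  Every element of $A$ is a difference of two squares by \eqref{eq:polarization} with $b=1$, so the claim is proved.

  Fixing three arguments of $J$ gives an operator $\Phi$ of the above kind. Applying the claim to the four arguments, one after the other,
  shows that $J=0$ on all of $A$.
\end{proof}

For an extended algebra $A$, let $A^{**}$ be the smallest subset that contains $1$ and is closed under addition and under all $U_a$.
As $U_q$ is multiplication by $q^2$ for $q\in\QQ$, it is also closed under multiplication by non-negative rationals.
We obtain a Jordan analogue of the commutativity theorem for division rings in \cite[Sec.~4.3]{schoetz}, from which the
use of the ideal $I$ below is taken.

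\begin{theorem}\label{theorem:division}
  Let $A$ be a commutative extended algebra in which every non-zero element is invertible. Assume that no $y\in A$ satisfies
  $y-k\in A^{**}$ for all $k\in\NN$. Then $A$ is a Jordan algebra.
\end{theorem}
\begin{proof}
  Let $I$ be the set of all $x\in A$ for which there is $y\in A$ with $y\pm\ell x\in A^{**}$ for all $\ell\in\NN$.
  This is a subspace that is stable under all $U_a$, so it is an ideal by \eqref{eq:U}. By assumption $1\notin I$.
  Hence $I$ contains no invertible element, and $I=\{0\}$. In particular $A^{**}\cap(-A^{**})=\{0\}$. So $A^+=A^{**}$ defines a weakly
  archimedean order that satisfies \eqref{eq:module}. Each $1+a^2\ge1$ is non-zero, hence invertible, and Theorem~\ref{theorem:unbounded} applies.
\end{proof}

Associativity does not follow here. The spin factor $\QQ\oplus\QQ^2$ of the quadratic form $2x^2+3y^2$ is not associative. It satisfies the assumptions
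because $t^2-2x^2-3y^2$ is anisotropic over $\QQ$ and because it embeds in a JB-algebra.

\section{On the necessity of the assumptions}\label{sec:sharp}

Each of the following commutative algebras contains an element $a$ with $a^2a^2\ne a(aa^2)$. None of them is therefore a Jordan algebra.

\begin{example}\label{example:continuity}
  Continuity cannot be omitted from Theorem~\ref{theorem:main}. Order the smooth $1$-periodic real functions on $\RR$ pointwise, and
  define $f\star g=fg+f'g'$. At a minimum point of $f$, the function $f+s\star f$ takes the same value as $(1+s)f$.
  So this algebra is strongly localizable. If $f(x)=x$ near $0$, then near $0$
  \[
    (f\star f)\star(f\star f)=x^4+6x^2+1\qquad\text{and}\qquad f\star\bigl(f\star(f\star f)\bigr)=x^4+6x^2+3 .
  \]
\end{example}

\begin{example}
  The unit cannot be omitted from Theorem~\ref{theorem:norm}. Let $H$ be a real Hilbert space with orthonormal basis $e_1,e_2,\dots$, and let
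  $W\colon H\otimes H\to H$ be a linear isometry with $W(e_1\otimes e_1)=e_2$. The product $ab=\frac12W(a\otimes b+b\otimes a)$ satisfies
  $\norm{ab}\le\norm a\,\norm b$ and $\langle a^2,b^2\rangle=\langle a,b\rangle^2$, hence \eqref{eq:JB}.
  But $e_1^2e_1^2=e_2e_2$ is a unit vector that is orthogonal to every product $e_1b$.
\end{example}

\begin{example}
  Inverses cannot be omitted from Theorem~\ref{theorem:unbounded}, even for archimedean orders. Let $A$ be the real vector space with basis
  $e_0=1,e_1,e_2,\dots$, where $e_n$ has degree $n$. Set $e_me_n=e_{m+n}$, with the single exception $e_2e_2=\frac43e_4$.
  Then $e_1^2e_1^2\ne e_1(e_1e_1^2)$.

  As $2>(4/3)^2$, the element $U_{e_m}e_n$ is always a positive multiple of $e_{2m+n}$. So for non-zero $a_1,\dots,a_k$, the element
  $U_{a_1}\cdots U_{a_k}1$ has degree $2\sum_j\deg a_j$ and a positive leading coefficient. Hence $A^+=A^{**}$ defines an order
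  that satisfies \eqref{eq:module}. Leading terms cannot cancel, so the positive elements of degree at most $2d$ form the convex cone
  generated by
  \[
    \Bigl\{U_{a_1}\cdots U_{a_d}1\Bigm|\textstyle\sum_j\deg a_j\le d\text{ and each $a_j$ has a coefficient vector of length }1\Bigr\}.
  \]
  This set is compact, and its convex hull does not contain $0$. The cone is therefore closed for every $d\in\NN$, and the order is archimedean.
\end{example}

\end{document}
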